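\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=25truemm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathcal F}
\newcommand{\WW}{\mathcal W}
\newcommand{\EE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\NC}{\mathcal{NC}}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\tJ}{\widetilde J}
\newcommand{\spec}{\operatorname{sp}}

\begin{document}
\title{A short proof of Yang's theorem on\\ free Poisson von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
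\maketitle

\begin{abstract}
We give a short proof of Yang's structure theorem for the free Poisson von Neumann
algebra $\Gamma(M,\varphi)$ of a n.s.f.\ weight $\varphi$. Standardness follows from
the closability of the involution on Wick products, and second quantization from an
induction on their length. Factoriality and the type are read off together from one
inner product in the Fock space. The proof does not use the factoriality or type
classification of free products, the strictly semifinite part of a weight, or the
duality of completely positive maps.
\end{abstract}

\tableofcontents

\section{Introduction}

Sums of creation and annihilation operators on a full Fock space generate the free
group factors \cite{VDN92} and, in the nontracial setting, the free Araki--Woods
factors \cite{Shl97}. If a preservation operator is added, semicircular variables
turn into free Poisson variables \cite{GSS92}. Yang \cite{Yan25} used this model to
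attach a von Neumann algebra to every n.s.f.\ (normal semifinite faithful) weight, in
parallel with the classical Poisson construction of Chen and Junge \cite{CJ23}. A
related algebra, built from a weight and an unbounded semicircular element, had been
considered by Dykema and R\u adulescu \cite{DR00}.

Let $\varphi$ be a n.s.f.\ weight on a von Neumann algebra $M\neq\{0\}$, and let
$x\mapsto\hat x\in L^2(M,\varphi)$ be its GNS map. The \emph{free Poisson algebra}
$\Gamma(M,\varphi)$ is the von Neumann algebra on the full Fock space
$\FF(L^2(M,\varphi))$ generated by
\[
X(x)=\ell(\hat x)+\ell(\widehat{x^*})^*+\Lambda(x),
\qquad \varphi(x^*x)+\varphi(xx^*)<\infty .
\]
The purpose of this paper is to give a simpler proof of the main theorem of
\cite{Yan25}, which reads as follows.

\begin{thm*}[Yang]
Let $M$ and $\varphi$ be as above.
\begin{enumerate}[(1)]
\item The vacuum $\Omega$ is a cyclic and separating vector for $\Gamma(M,\varphi)$,
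so that $\varphi_\Omega=\langle\Omega,\cdot\,\Omega\rangle$ is a faithful normal state.
\item $\Gamma(M,\varphi)$ is a factor exactly when $\varphi(1)\geq1$ and $M\neq\CC$.
Its type is then $\mathrm{II}_1$ or $\mathrm{III}_\lambda$ with $0<\lambda\leq1$.
\item If $\alpha=\varphi(1)$ is finite, then
\[
\Gamma(M,\varphi)\simeq
\begin{cases}
\underset{\alpha}{\big(L(\ZZ)\ast(M,\tfrac1\alpha\varphi)\big)}
 \oplus\underset{1-\alpha}{\CC}, & \alpha\leq1,\\[2ex]
L(\ZZ)\ast p\Big((M,\tfrac1\alpha\varphi)\ast
 \big(\overset{p}{\underset{1/\alpha}{\CC}}\oplus
 \overset{1-p}{\underset{1-1/\alpha}{\CC}}\big)\Big)p, & \alpha>1.
\end{cases}
\]
Subscripts give the masses of the summands, and a summand of mass $0$ is omitted.
\item Let $\psi$ be a n.s.f.\ weight on a von Neumann algebra $N$, and let
$T:M\to N$ be normal and completely positive with $T(1)\leq1$ and
$\psi\circ T\leq\varphi$. There is exactly one unital, state preserving, completely
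positive map $\Gamma(T):\Gamma(M,\varphi)\to\Gamma(N,\psi)$ which sends each Wick
product $\Psi(x_1,\dots,x_n)$ to $\Psi(Tx_1,\dots,Tx_n)$.
\end{enumerate}
\end{thm*}

Most of the work in \cite{Yan25} goes into (2) and (4). For finite weights, (2) is
deduced there from (3) and Ueda's theorems on free products \cite{Ued11}. (See
\cite{GGKLN26} for recent refinements of those theorems.) Strictly semifinite weights
are treated by an inductive limit. For the remaining weights, the strictly semifinite
part is isolated and the centralizer of $\varphi_\Omega$ is located inside its free
Poisson algebra. The type is then computed in each of the three cases. The proof of
(4) constructs a dilation from Petz's dual of $T$ \cite{Pet84} and an identification
of the correspondences of $T$ and its dual.

We replace these arguments by computations in the Fock space.
\begin{itemize}
\item For (1), the involution on Wick products is the restriction of an explicit
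closed operator. This gives the separating property and the modular objects at once.
No commutator of left and right fields has to be computed.
\item For (2), we evaluate $\varphi_\Omega(X(x)^*AX(x)B)$, which reduces to an inner
product $\langle\xi\otimes\hat x,\hat x\otimes\eta\rangle$. We take $\hat x\perp\hat1$
if $\varphi$ is finite, and let $\hat x$ tend weakly to $0$ otherwise. This proves
factoriality and gives one formula for the type, valid for all weights
(Theorem~\ref{thm:factor}).
\item For (4), the Schwarz defect of $\Gamma(T)$ on Wick products is a sum of three
terms. One is positive by induction, one because $T$ decreases the weight, and one by
the Schwarz inequality for $T$. No dilation is needed.
\end{itemize}

Several ingredients are borrowed. The Wick formula and the product formula
\eqref{eq:product} are in \cite{Yan25}, and the commutative case of the latter is in
\cite{BP14}. For (3) we keep Yang's model and moment computation, which go back to
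Nica and Speicher \cite{NS96}. Our only changes there are to treat all $\alpha$
together and to write out the compression argument of \cite[Theorem 1.2]{Dyk93} for
states. Comparing left and right fields, and testing against weakly null vectors, are
familiar from the factoriality of $q$-Gaussian algebras \cite{BKS97,Sni04,Ric05}. The
first step of Lemma~\ref{lem:finite} is a Fock space form of the argument that a
diffuse abelian free factor is maximal abelian \cite{Pop83}. The use of the commutant
to extend a completely positive map is in the spirit of \cite{AC82}. The results we
quote are standard facts of modular theory and free probability, and are listed in
Section~\ref{sec:prelim}. No result of \cite{Yan25} is assumed.

After Section~\ref{sec:prelim}, we prove (1) in Section~\ref{sec:wick}, (3) in
Section~\ref{sec:finite}, (4) in Section~\ref{sec:quant} and (2) in
Section~\ref{sec:factor}.

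\section{Preliminaries}\label{sec:prelim}

\subsection{Full Fock spaces and free cumulants}

Inner products are linear in the second variable. For a Hilbert space $H$, put
$\FF(H)=\CC\Omega\oplus\bigoplus_{n\geq1}H^{\otimes n}$, where $\Omega$ acts as a unit
for $\otimes$. For $\xi\in H$, $b\in B(H)$ and $\zeta\in\FF(H)$, set
\[
\ell(\xi)\zeta=\xi\otimes\zeta,\qquad \Lambda(b)\Omega=0,\qquad
\Lambda(b)(\xi\otimes\zeta)=b\xi\otimes\zeta .
\]
If $b$ is a contraction between Hilbert spaces, or a positive self-adjoint operator,
we write $\FF(b)=\bigoplus_{n\geq0}b^{\otimes n}$. In the second case $\FF(b)$ is
positive self-adjoint, and $\Omega$ and the tensors of vectors from a core of $b$ span
a core of $\FF(b)$.

The rest of this subsection is needed only in Section~\ref{sec:finite}. Let $\NC(n)$
be the set of noncrossing partitions of $\{1,\dots,n\}$. For a state $\omega$ and
$\pi\in\NC(n)$, let $\omega_\pi$ and $R_\pi$ be the products, over the blocks of
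$\pi$, of the moments and of the free cumulants $R_k$. Thus
$\omega(x_1\cdots x_n)=\sum_\pi R_\pi(x_1,\dots,x_n)$. We quote three facts from
\cite[Proposition 13.5, Theorem 14.4, Lectures 9 and 12]{NS06}.
\begin{enumerate}[(F1)]
\item In the vacuum state, the only free cumulants of creation, annihilation and
preservation operators that can be nonzero are
\[
R_n\big(\ell(\xi)^*,\Lambda(b_1),\dots,\Lambda(b_{n-2}),\ell(\eta)\big)
=\langle\xi,b_1\cdots b_{n-2}\eta\rangle,\qquad n\geq2.
\]
\item If $d$ is free from $\{x_1,\dots,x_n\}$, then
\[
\omega(dx_1\cdots dx_n)=\sum_{\pi\in\NC(n)}R_\pi(d,\dots,d)\,
\omega_{K(\pi)}(x_1,\dots,x_n).
\]
The Kreweras complement $K$ is a bijection of $\NC(n)$ with $|\pi|+|K(\pi)|=n+1$.
\item For $\lambda>0$, the free Poisson law $\mu_\lambda$ has all free cumulants equal
to $\lambda$. It has compact support in $[0,\infty)$, gives mass $\max(1-\lambda,0)$
to $\{0\}$, and is otherwise absolutely continuous.
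\end{enumerate}
A free product of faithful normal states is faithful, and its centralizer contains
their centralizers \cite{VDN92,Bar95}. If two von Neumann algebras with faithful
normal states have generating families with the same $*$-moments, then they are
isomorphic by a state preserving map that matches these families.

\subsection{Weights}

Our reference is \cite[Chapters VI--VIII]{Tak03}. Put $H=L^2(M,\varphi)$,
$\fn=\{x\in M:\varphi(x^*x)<\infty\}$ and $\fa=\fn\cap\fn^*$. Then $\fa$ is a
$\sigma$-weakly dense $*$-subalgebra of $M$, and
$\langle\hat x,\hat y\rangle=\varphi(x^*y)$ for $x,y\in\fn$. The closure of
$\hat x\mapsto\widehat{x^*}$ $(x\in\fa)$ has polar decomposition $J\Delta^{1/2}$, and
$\sigma_t=\operatorname{Ad}\Delta^{it}$ is the modular group. We use the following two
facts.
\begin{enumerate}[(W1)]
\item The GNS map is closed: if a bounded net $(x_i)$ in $\fn$ tends $\sigma$-weakly
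to $x$ and $\sup_i\|\hat x_i\|<\infty$, then $x\in\fn$ and $\hat x_i\to\hat x$ weakly.
(A weak cluster point of $(\hat x_i)$ is a left bounded vector whose left
multiplication operator is $x$.)
\item Let $f\in C_c^\infty(\RR)$, write $f(t)=\int g(r)\exp(irt)\,dr$ with
$g\in L^1(\RR)$, and put $x_f=\int g(r)\sigma_r(x)\,dr$. The map $x\mapsto x_f$ is
bounded and normal on $M$, and $1_f=f(0)1$. If $x\in\fa$, then $x_f\in\fa$ and
$\widehat{x_f}=f(\log\Delta)\hat x$.
\end{enumerate}

\subsection{The Connes spectrum}

Let $P$ be a von Neumann algebra with a cyclic and separating unit vector $\Omega$,
with state $\omega$, modular operator $\Delta_\Omega$ and centralizer $P_\omega$. The
Arveson spectrum $\spec(A)$ of $A\in P$ is the support of the spectral measure of
$\log\Delta_\Omega$ at $A\Omega$. It is empty only if $A=0$, and it lies in $\{0\}$ if
and only if $A\in P_\omega$. For elements with compact spectra,
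$\spec(AB)\subseteq\spec(A)+\spec(B)$. If $P$ is a factor, then by
\cite[Sections 2.1, 2.2 and 3.2]{Con73} the set
\begin{equation}\label{eq:connes}
\cC=\bigcap_{p}\ \overline{\bigcup_{A\in pPp}\spec(A)},
\end{equation}
where $p$ runs over the nonzero projections in the center of $P_\omega$, is a closed
subgroup of $\RR$, and $\exp\cC=S(P)\setminus\{0\}$. So $P$ has type $\mathrm{III}_1$
if $\cC=\RR$, and type $\mathrm{III}_\lambda$ if $\cC=\ZZ\log\lambda$ with
$0<\lambda<1$.

\section{Wick products and standardness}\label{sec:wick}

Write $\Gamma=\Gamma(M,\varphi)$. For $x\in\fa$ let $a^+(x)=\ell(\hat x)$,
$a^0(x)=\Lambda(x)$ and $a^-(x)=\ell(\widehat{x^*})^*$, so that
$X=a^++a^0+a^-$. Directly from the definitions,
\begin{equation}\label{eq:relations}
\begin{aligned}
a^0(x)a^+(y)&=a^+(xy), &\qquad a^0(x)a^0(y)&=a^0(xy),\\
a^-(x)a^+(y)&=\varphi(xy)1, & a^-(x)a^0(y)&=a^-(xy).
\end{aligned}
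\end{equation}
A \emph{word} is a finite, possibly empty, sequence $u=(x_1,\dots,x_n)$ in $\fa$.
Commas also denote concatenation of words. Put $u^*=(x_n^*,\dots,x_1^*)$ and
$a^\pm(u)=a^\pm(x_1)\cdots a^\pm(x_n)$, with the empty product equal to $1$.

\begin{defn}
The \emph{Wick product} of $u=(x_1,\dots,x_n)$ is
\[
\Psi(u)=\sum_{k=0}^n a^+(x_1,\dots,x_k)\,a^-(x_{k+1},\dots,x_n)
+\sum_{k=1}^n a^+(x_1,\dots,x_{k-1})\,a^0(x_k)\,a^-(x_{k+1},\dots,x_n).
\]
We denote by $\WW$ the linear span of all Wick products.
\end{defn}

Clearly $\Psi(u)$ is linear in each letter, $\Psi(\emptyset)=1$, $\Psi(x)=X(x)$, and
\begin{equation}\label{eq:vacuum}
\Psi(u)^*=\Psi(u^*),\qquad \Psi(u)\Omega=\hat x_1\otimes\cdots\otimes\hat x_n .
\end{equation}
For $z\in\fa$ and a word $v$, let $C(z,v)=a^+(z)\Psi(v)+a^0(z)a^-(v)$. Sorting the
terms of $\Psi(u,z,v)$ according to whether $z$ appears inside $a^-$ or not, we get
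\begin{equation}\label{eq:split}
\Psi(u,z,v)=a^+(u)\,C(z,v)+\Psi(u)\,a^-(z,v).
\end{equation}

\begin{lem}\label{lem:product}
For $x,y\in\fa$ and words $u,v$,
\begin{align}
C(x,u)^*C(y,v)&=\Psi(u^*,x^*y,v)+\varphi(x^*y)\Psi(u)^*\Psi(v),\label{eq:square}\\
\Psi(x,u)^*\Psi(y,v)&=\Psi(u^*,x^*,y,v)+\Psi(u^*,x^*y,v)
+\varphi(x^*y)\Psi(u)^*\Psi(v).\label{eq:product}
\end{align}
Moreover, $\WW$ is the unital $*$-algebra generated by $X(\fa)$.
\end{lem}

\begin{proof}
We have $C(x,u)^*=a^+(u^*)a^0(x^*)+\Psi(u^*)a^-(x^*)$, and by \eqref{eq:relations},
\[
a^0(x^*)C(y,v)=C(x^*y,v),\qquad
a^-(x^*)C(y,v)=a^-(x^*y,v)+\varphi(x^*y)\Psi(v).
\]
So \eqref{eq:square} follows from \eqref{eq:split}. Next, \eqref{eq:split} gives
$\Psi(y,v)=C(y,v)+a^-(y,v)$ and $\Psi(x,u)^*=C(x,u)^*+a^+(u^*,x^*)$. Hence
\[
\Psi(x,u)^*\Psi(y,v)=C(x,u)^*C(y,v)+a^+(u^*,x^*)C(y,v)+\Psi(u^*,x^*)a^-(y,v).
\]
The last two terms add up to $\Psi(u^*,x^*,y,v)$ by \eqref{eq:split}, which proves
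\eqref{eq:product}. By induction on the length, \eqref{eq:product} shows that $\WW$ is
an algebra. Taking $u$ empty, it also shows that each Wick product is a polynomial in
the fields $X(x)$.
\end{proof}

Let $\tJ$ be the antiunitary involution of $\FF(H)$ defined by $\tJ\Omega=\Omega$ and
$\tJ(\xi_1\otimes\cdots\otimes\xi_n)=J\xi_n\otimes\cdots\otimes J\xi_1$.

\begin{thm}\label{thm:standard}
$\Omega$ is cyclic and separating for $\Gamma$. Its modular conjugation is $\tJ$ and
its modular operator is $\Delta_\Omega=\FF(\Delta)$.
\end{thm}

\begin{proof}
Consider the closed operator $S_0=\tJ\FF(\Delta^{1/2})$. By \eqref{eq:vacuum}, the
space $\WW\Omega$ is dense, it is a core of $S_0$, and $S_0A\Omega=A^*\Omega$ for
$A\in\WW$. Since $\WW$ is $*$-strongly dense in $\Gamma$ and $S_0$ is closed, the same
identity holds for all $A\in\Gamma$. If $A\Omega=0$, then
$A^*B\Omega=S_0(B^*A\Omega)=0$ for all $B\in\Gamma$, so $A=0$. Thus $\Omega$ is cyclic
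and separating, $S_0$ is its Tomita operator, and $\tJ\FF(\Delta^{1/2})$ is the polar
decomposition.
\end{proof}

This proves part (1). It also shows, with \eqref{eq:vacuum}, that $\Psi(u)$ is the
only element of $\Gamma$ taking $\Omega$ to $\hat x_1\otimes\cdots\otimes\hat x_n$,
which is how Wick products are defined in \cite{Yan25}. By Tomita's theorem
$\tJ X(y)\tJ$ commutes with $\Gamma$, and therefore
\begin{equation}\label{eq:right}
AJ\hat y=\tJ X(y)\tJ A\Omega,\qquad A\in\Gamma,\ y\in\fa .
\end{equation}

\section{Free product decomposition for finite weights}\label{sec:finite}

Suppose $\alpha=\varphi(1)<\infty$. Let $(\cA,\tau)$ be $L^\infty(\mu_{1/\alpha})$
with its integral, let $s\in\cA$ be the function $t\mapsto\sqrt t$, and let $p$ be the
support of $s$. By (F3), $\tau(p)=\min(1,1/\alpha)$, $\cA p\simeq L(\ZZ)$ and
$\cA=\cA p+\CC1$. Put
\[
(P,\omega)=(M,\tfrac1\alpha\varphi)\ast(\cA,\tau),\qquad Q=W^*(M,p)\subseteq P .
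\]
Corners by $p$ carry the state $\omega/\tau(p)$. If $\alpha\leq1$, then $p=1$ and
$Q=M$. If $\alpha>1$, then $Q$ is the free product of $M$ and
$\CC p\oplus\CC(1-p)$. So the next theorem contains both cases of part (3).

\begin{thm}\label{thm:finite}
There is a state preserving isomorphism
\[
\Gamma\simeq\underset{\min(\alpha,1)}{\big(L(\ZZ)\ast pQp\big)}
\oplus\underset{\max(1-\alpha,0)}{\CC}.
\]
\end{thm}

\begin{proof}
a) \emph{Moments.} Let $Y(x)=X(x)+\varphi(x)1$ for $x\in M$. By (F1),
$R_n(Y(x_1),\dots,Y(x_n))=\varphi(x_1\cdots x_n)$ for all $n\geq1$. As $s$ lies in the
centralizer of $\omega$, (F2) and (F3) give, for $n\geq1$,
\begin{align*}
\alpha\,\omega\big((\alpha sx_1s)\cdots(\alpha sx_ns)\big)
&=\alpha^{n+1}\sum_{\pi\in\NC(n)}\alpha^{-|\pi|}\,\omega_{K(\pi)}(x_1,\dots,x_n)\\
&=\sum_{\rho\in\NC(n)}\alpha^{|\rho|}\,\omega_\rho(x_1,\dots,x_n)
=\varphi_\Omega\big(Y(x_1)\cdots Y(x_n)\big).
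\end{align*}
Give $pPp\oplus\CC$ the masses $\alpha\tau(p)=\min(\alpha,1)$ and $\max(1-\alpha,0)$,
dropping the second summand if $\alpha\geq1$. This defines a faithful normal state in
which the elements $(\alpha sxs,0)$ have the same $*$-moments as the $Y(x)$. Hence
they generate a copy of $\Gamma$.

b) \emph{Generation.} Let $P_0\subseteq pPp$ be the $\sigma$-weakly closed
$*$-algebra generated by $sMs$, with no unit adjoined. It contains $s^2$, hence
$\cA p$. With $f_n(t)=t^{-1}1_{[1/n,\infty)}(t)$, it contains
$\lim_nf_n(s)sxsf_n(s)=pxp$ for every $x\in M$. The products $x_0d_1x_1\cdots d_kx_k$
with $x_i\in M$ and $d_i\in\cA p$ span a dense subspace of $P$, and
\[
p\,x_0d_1x_1\cdots d_kx_k\,p=(px_0p)\,d_1\,(px_1p)\cdots d_k\,(px_kp).
\]
So $pMp$ and $\cA p$ generate $pPp$, and $P_0=pPp$. The copy of $\Gamma$ found in a)
is therefore the whole direct sum.

c) \emph{Freeness.} It remains to check that $pQp$ and $\cA p$ are free in $pPp$. Let
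$p^\circ=p-\tau(p)$, and consider the elements
\begin{equation}\label{eq:corner}
p\,x_1p^\circ x_2\cdots p^\circ x_k\,p,\qquad k\geq1,\quad x_i\in M\cap\ker\varphi .
\end{equation}
Since $pp^\circ=p^\circ p\in\CC p$, these elements and $p$ span the dense
$*$-subalgebra $p\operatorname{alg}(M,p)p$ of $pQp$. Take a nonempty alternating
product of elements \eqref{eq:corner} and elements $d\in\cA p$ with $\tau(d)=0$. Each
factor $p$ next to some $d$ is absorbed by it. At the two ends of the product, replace
any remaining $p$ by $p^\circ+\tau(p)$. The result is a linear combination of nonempty
alternating products of centered elements of $M$ and $\cA$, so $\omega$ vanishes on
it. In particular the elements \eqref{eq:corner} are centered, so they span the
centered part of $p\operatorname{alg}(M,p)p$. Thus this algebra is free from $\cA p$,
and so is its closure $pQp$.
\end{proof}

\section{Second quantization by induction on the length}\label{sec:quant}

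Let $T:(M,\varphi)\to(N,\psi)$ be as in part (4). We add a subscript $\varphi$ or
$\psi$ to $\fa$ and $\WW$ when needed. As $T$ is a completely positive contraction,
the Kadison--Schwarz inequality says that
\[
\delta(x,y)=T(x^*y)-T(x)^*T(y)
\]
defines a positive matrix $[\delta(x_i,x_j)]$ for every finite family $(x_i)$ in $M$.
In particular $\psi(T(x)^*T(x))\leq\varphi(x^*x)$. So
$T(\fa_\varphi)\subseteq\fa_\psi$, and $\hat x\mapsto\widehat{Tx}$ extends to a
contraction $T_2:L^2(M,\varphi)\to L^2(N,\psi)$. Let $T$ act on words letter by
letter. By \eqref{eq:vacuum} and Theorem~\ref{thm:standard}, there is a well-defined
unital linear map $\Phi:\WW_\varphi\to\WW_\psi$ with
\[
\Phi(\Psi(u))=\Psi(Tu),\qquad \Phi(A)\Omega=\FF(T_2)A\Omega .
\]

\begin{lem}\label{lem:schwarz}
For $A_1,\dots,A_m\in\WW_\varphi$, we have
$[\Phi(A_i^*A_j)]\geq[\Phi(A_i)^*\Phi(A_j)]$.
\end{lem}

\begin{proof}
For words $u,v$ put $\Theta(u,v)=\Phi(\Psi(u)^*\Psi(v))-\Psi(Tu)^*\Psi(Tv)$. By
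sesquilinearity, it suffices to show that $[\Theta(w_i,w_j)]\geq0$ for every finite
family of words $w_i$. We use induction on their maximal length. Since $\Theta(u,v)=0$
if $u$ or $v$ is empty, we may assume that $w_i=(x_i,u_i)$ with $x_i\in\fa_\varphi$.
Put $v_i=Tu_i$ and $\delta_{ij}=\delta(x_i,x_j)$. Apply \eqref{eq:product} in both
algebras and subtract. The longest Wick products cancel, and we are left with
\begin{align*}
\Theta(w_i,w_j)={}&\varphi(x_i^*x_j)\,\Theta(u_i,u_j)\\
&+(\varphi-\psi\circ T)(x_i^*x_j)\,\Psi(v_i)^*\Psi(v_j)\\
&+\Psi(v_i^*,\delta_{ij},v_j)+\psi(\delta_{ij})\,\Psi(v_i)^*\Psi(v_j).
\end{align*}
Each of the first two lines is the entrywise product of a positive scalar matrix and
a positive operator matrix, hence is positive. Here we use the induction hypothesis
for the first line and $\psi\circ T\leq\varphi$ for the second. For the third line,
let $[b_{ij}]$ be the positive square root of $[\delta_{ij}]$. Then
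$\sum_k\psi(b_{ki}^*b_{ki})=\psi(\delta_{ii})<\infty$ and $b_{ki}^*=b_{ik}$, so all
entries lie in $\fa_\psi$. By \eqref{eq:square}, the third line equals
$\sum_kC(b_{ki},v_i)^*C(b_{kj},v_j)$, which is also a positive matrix.
\end{proof}

\begin{thm}\label{thm:quant}
$\Phi$ has a unique completely positive, state preserving extension
$\Gamma(T):\Gamma(M,\varphi)\to\Gamma(N,\psi)$, and this extension is normal.
\end{thm}

\begin{proof}
Let $\cR=\Gamma(N,\psi)'$, for which $\Omega$ is cyclic and separating. For
$A\in\Gamma(M,\varphi)$, define a sesquilinear form on $\cR\Omega$ by
\[
q_A(b\Omega,c\Omega)=\langle c^*b\Omega,\FF(T_2)A\Omega\rangle,\qquad b,c\in\cR .
\]
Its values are normal linear functionals of $A$. For $A\in\WW_\varphi$ it is the form
of $\Phi(A)$. Lemma~\ref{lem:schwarz} and Kaplansky's density theorem therefore give
\begin{equation}\label{eq:cp}
\sum_{i,j}q_{A_i^*A_j}(\xi_i,\xi_j)\geq0,\qquad
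A_i\in\Gamma(M,\varphi),\ \xi_i\in\cR\Omega .
\end{equation}
In particular $0\leq q_A\leq\|A\|q_1$ for $A\geq0$, and $q_1$ is the inner product. So
every $q_A$ is the form of a bounded operator $\Gamma(T)(A)$. This operator lies in
$\cR'=\Gamma(N,\psi)$, because $q_A(d\xi,\eta)=q_A(\xi,d^*\eta)$ for $d\in\cR$. The map
$\Gamma(T)$ extends $\Phi$ and is completely positive by \eqref{eq:cp}. It is normal
because its coefficients on $\cR\Omega$ are normal, and taking $b=c=1$ shows that it
preserves the state.

Any completely positive, state preserving extension $\Phi'$ of $\Phi$ is unital, so
$\|\Phi'(A)\Omega\|\leq\|A\Omega\|$ by the Schwarz inequality. Since
$\WW_\varphi\Omega$ is dense, $\Phi'(A)\Omega=\FF(T_2)A\Omega$ for all $A$. This
determines $\Phi'$, as $\Omega$ is separating.
\end{proof}

This proves part (4). The normality of $T$ was not used.

\section{Factoriality and type}\label{sec:factor}

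Write $\Gamma_0$ for the centralizer of $\varphi_\Omega$. The two lemmas below
evaluate the same quantity,
\begin{equation}\label{eq:key}
\varphi_\Omega\big(X(x)^*AX(x)B\big)=\langle A^*\hat x,\,X(x)B\Omega\rangle .
\end{equation}
In both, $x$ is chosen so that the first vector on the right has the form
$\xi\otimes\hat x$ and the second has the form $\hat x\otimes\eta$, exactly or in the
limit. Only the vacuum components of $\xi$ and $\eta$ then contribute.

\subsection{Finite weights}

\begin{lem}\label{lem:finite}
Suppose $1\leq\alpha=\varphi(1)<\infty$. Let $p,q$ be nonzero projections in the
center of $\Gamma_0$, and let $x\in M$ be nonzero with $\varphi(x)=0$. Then
$pX(x)q\neq0$.
\end{lem}

\begin{proof}
Let $e=\alpha^{-1/2}\hat1$, a unit vector fixed by $J$ and $\Delta$, and let
$\EE=\FF(\CC e)$.

a) \emph{The vectors $p\Omega$ and $q\Omega$ lie in $\EE$.} The element $h=X(1)$
belongs to $\Gamma_0$, so it commutes with $p$. By \eqref{eq:right} with $y=1$, we get
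$hp\Omega=p\hat1=\tJ h\tJ p\Omega$. The preservation terms of $h$ and $\tJ h\tJ$ are
equal. Hence $p\Omega$ is in the kernel of
\[
L=\ell(e)+\ell(e)^*-r(e)-r(e)^*,\qquad\text{where } r(e)\zeta=\zeta\otimes e .
\]
Extend $e$ to an orthonormal basis of $H$. Every tensor of basis vectors outside $\EE$
can be written uniquely as $e^{\otimes m}\otimes w\otimes e^{\otimes n}$, where $w$
has positive length and neither starts nor ends with $e$. So $\EE^\perp$ is a direct
sum of copies of $\ell^2\otimes\ell^2$, one for each $w$. On each copy $L$ acts as
$(V+V^*)\otimes1-1\otimes(V+V^*)$, with $V$ the unilateral shift. By the sine
transform, this is multiplication by $2\cos\theta-2\cos\theta'$ on $L^2((0,\pi)^2)$,
which is injective. Thus $\ker L\subseteq\EE$. The same applies to $q$.

b) \emph{The action on centered vectors.} Let $D=1+\alpha^{-1/2}\ell(e)^*$, acting on
$\EE$. If $\sum_nc_ne^{\otimes n}\in\ker D$, then $c_{n+1}=-\sqrt\alpha\,c_n$ for all
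$n$. Since $\alpha\geq1$ and $(c_n)\in\ell^2$, the operator $D$ is injective. So
$\xi_p=Dp\Omega$ and $\xi_q=Dq\Omega$ are nonzero. For $y\in M$ with $\varphi(y)=0$,
the operator $a^-(y)$ vanishes on $\EE$, and $ye=\alpha^{-1/2}\hat y$. Therefore
\[
X(y)\xi=\hat y\otimes D\xi,\qquad\xi\in\EE .
\]
Now $\tJ$ commutes with $D$, and it fixes $p\Omega$ because $p=p^*\in\Gamma_0$. So
\eqref{eq:right} gives $pJ\hat y=\tJ(\hat y\otimes\xi_p)=\xi_p\otimes J\hat y$. These
vectors $J\hat y$ are dense in $H\ominus\CC e$, which contains $\hat x$. We obtain
\[
p\hat x=\xi_p\otimes\hat x,\qquad X(x)q\Omega=\hat x\otimes\xi_q .
\]

c) \emph{Conclusion.} Since $\hat x\perp e$, formula \eqref{eq:key} becomes
\[
\varphi_\Omega\big(X(x)^*pX(x)q\big)
=\langle\xi_p\otimes\hat x,\hat x\otimes\xi_q\rangle
=\langle\xi_p,\Omega\rangle\langle\Omega,\xi_q\rangle\|\hat x\|^2 .
\]
The identity $\langle\hat x,p\hat x\rangle=\|p\hat x\|^2$ shows that
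$\langle\Omega,\xi_p\rangle=\|\xi_p\|^2>0$, and likewise
$\langle\Omega,\xi_q\rangle>0$. Hence $pX(x)q\neq0$.
\end{proof}

\subsection{Infinite weights}

\begin{lem}\label{lem:infinite}
Suppose $\varphi(1)=\infty$. For all nonzero $A,B\in\Gamma$ and all $\varepsilon>0$,
there is $W\in\Gamma$ with $\spec(W)\subseteq[-\varepsilon,\varepsilon]$ and
$AWB\neq0$.
\end{lem}

\begin{proof}
Fix $f\in C_c^\infty(\RR)$ supported in $[-\varepsilon,\varepsilon]$ with $f(0)=1$.
Take contractions $e_i\in\fa$ tending $\sigma$-weakly to $1$. By (W2), the bounded net
$(e_i)_f$ also tends to $1$. As $1\notin\fn$, (W1) shows that the vectors
$\widehat{(e_i)_f}$ are unbounded. After rescaling, we find a sequence $z_n\in\fa$
such that $\|z_n\|\to0$ and $x_n=(z_n)_f$ satisfies $\|\hat x_n\|=1$.

Put $f_1(t)=\exp(-t/2)f(t)$ and $y_n=((z_n)_{f_1})^*\in\fa$. By (W2), $\|x_n\|\to0$,
$\|y_n\|\to0$, and
\[
\widehat{y_n^*}=\Delta^{-1/2}\hat x_n,\qquad \hat y_n=J\hat x_n,\qquad
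\widehat{x_n^*}=J\Delta^{1/2}\hat x_n .
\]
Each $\hat x_n$ lies in the spectral subspace of $\log\Delta$ for
$[-\varepsilon,\varepsilon]$, so these vectors have norm at most
$\exp(\varepsilon/2)$. By (W1), they and $\hat x_n$ tend weakly to $0$. Consequently
$a^0(x_n)$, $a^-(x_n)$, $a^0(y_n)$ and $a^-(y_n)$ tend strongly to $0$. For any
$A_1,B_1\in\Gamma$, using \eqref{eq:right} for the first equality, we get
\[
A_1^*\hat x_n=\tJ X(y_n)\tJ A_1^*\Omega=A_1^*\Omega\otimes\hat x_n+o(1),\qquad
X(x_n)B_1\Omega=\hat x_n\otimes B_1\Omega+o(1)
\]
in norm. Moreover
$\langle\xi\otimes\hat x_n,\hat x_n\otimes\eta\rangle
\to\langle\xi,\Omega\rangle\langle\Omega,\eta\rangle$ for all $\xi,\eta\in\FF(H)$.
Indeed, this is clear on elementary tensors, since $\hat x_n$ is a weakly null sequence
of unit vectors, and it extends by density. So \eqref{eq:key} yields
\[
\varphi_\Omega\big(X(x_n)^*A_1X(x_n)B_1\big)\longrightarrow
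\varphi_\Omega(A_1)\varphi_\Omega(B_1).
\]
For $A_1=A^*A$ and $B_1=BB^*$ the limit is positive. Hence $AX(x_n)B\neq0$ for large
$n$, and $W=X(x_n)$ has the required spectrum because $W\Omega=\hat x_n$.
\end{proof}

\subsection{Proof of factoriality and computation of the type}

The following theorem contains part (2).

\begin{thm}\label{thm:factor}
$\Gamma$ is a factor if and only if $\varphi(1)\geq1$ and $M\neq\CC$. In that case,
let $G$ be the closed subgroup of $\RR$ generated by the spectrum of $\log\Delta$.
Then $\Gamma$ has type $\mathrm{II}_1$ if $G=\{0\}$, type $\mathrm{III}_\lambda$ if
$G=\ZZ\log\lambda$ with $0<\lambda<1$, and type $\mathrm{III}_1$ if $G=\RR$.
\end{thm}

\begin{proof}
The algebra $\Gamma$ is infinite dimensional, since it has a cyclic vector in
$\FF(H)$. If $M=\CC$, it is generated by $X(1)$ and so is abelian. If $\varphi(1)<1$,
it has a nontrivial center by Theorem~\ref{thm:finite}. In neither case is it a factor.

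Now assume $\varphi(1)\geq1$ and $M\neq\CC$. Call $x\in\fa$ \emph{admissible} if
$x\neq0$ and, in case $\varphi$ is finite, $\varphi(x)=0$. Such elements exist. Let $x$
be admissible, let $p,q$ be nonzero projections in the center of $\Gamma_0$, and let
$\varepsilon>0$. Then there are $W,W'\in\Gamma$ with spectra in
$[-\varepsilon,\varepsilon]$ such that
\begin{equation}\label{eq:nonzero}
p\,W X(x)W'q\neq0 .
\end{equation}
For a finite weight, take $W=W'=1$ by Lemma~\ref{lem:finite}. For an infinite weight,
apply Lemma~\ref{lem:infinite} first to the pair $p,X(x)$ and then to the pair
$pWX(x),q$.

A central projection $p\neq0,1$ of $\Gamma$ would lie in the center of $\Gamma_0$ and
contradict \eqref{eq:nonzero} with $q=1-p$. So $\Gamma$ is a factor.

We claim that the group $\cC$ in \eqref{eq:connes} equals $G$. Since
$\Delta_\Omega=\FF(\Delta)$, the spectrum of $\log\Delta_\Omega$ lies in $G$, and so
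$\cC\subseteq G$. Conversely, let $t\neq0$ be in the spectrum of $\log\Delta$, and let
$0<\varepsilon<|t|$. Choose $f\in C_c^\infty(\RR)$ supported in
$[t-\varepsilon,t+\varepsilon]$ with $f(t)\neq0$. Then $f(\log\Delta)\neq0$, so
$x=z_f\neq0$ for some $z\in\fa$. This $x$ is admissible, because
$\varphi(x)=f(0)\varphi(z)=0$ when $\varphi$ is finite. Also
$\spec(X(x))\subseteq[t-\varepsilon,t+\varepsilon]$. So for each nonzero projection $p$
in the center of $\Gamma_0$, \eqref{eq:nonzero} with $q=p$ gives a nonzero element of
$p\Gamma p$ with spectrum in $[t-3\varepsilon,t+3\varepsilon]$. As $\varepsilon$ is
arbitrarily small, $t\in\cC$. Since $\cC$ is a closed subgroup, the claim follows.

This gives the type when $G\neq\{0\}$. If $G=\{0\}$, then $\Delta_\Omega=1$. So
$\varphi_\Omega$ is a faithful normal trace on the infinite dimensional factor
$\Gamma$, which therefore has type $\mathrm{II}_1$.
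\end{proof}

\begin{rmk}
In the proof of factoriality for finite weights, the hypothesis $\varphi(1)\geq1$
enters only through the injectivity of $D$. When $\varphi(1)<1$, the kernel of $D$ is
spanned by $\sum_{n\geq0}(-1)^n\hat1^{\otimes n}$. Every $Y(x)$ annihilates this
vector, and it accounts for the summand $\CC$ in Theorem~\ref{thm:finite}.
\end{rmk}

\end{document}
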